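\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[square]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\MP}{\ensuremath{\mathsf{MP}}}
\newcommand{\DP}{\ensuremath{\mathsf{DP}}}
\newcommand{\PP}{\ensuremath{\mathsf{PP}}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}

\title{Monotonic and Population Consistent Budget Division\\ with an Optimal Approximation to the Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fair an approval-based budget division rule can be if it must satisfy monotonicity and ranked population consistency (RPC). Aziz, Lederer, Lu, Suzuki, and Vollen showed that the maximum payment rule meets both axioms, gives a $2$-approximation to average fair share (AFS), and gives a $\Theta(\log n)$-approximation to the core for $n$ voters. We present a polynomial-time rule that meets both axioms and improves these ratios to $\frac32+\varepsilon$ and $O(\log\log n)$. Like the maximum payment rule, it satisfies RPC both for shares and for rankings. We prove that every such rule, monotonic or not, has a core ratio of $\Omega(\log\log n)$, so our bound is optimal. RPC for shares alone still forces a ratio of $\Omega(\log\log n/\log\log\log n)$.
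\end{abstract}

\section{Introduction}

Consider a university that divides a fund among its student societies after asking every student which societies they approve of. Large groups of students with common interests should receive a correspondingly large benefit. A society should not lose money by winning a new supporter. And if two campuses, voting separately, would put the same societies at the top in the same order, then a joint vote should give each of these societies a share between its two separate shares. These demands are formalized by \emph{average fair share} (AFS) and the \emph{core}, by \emph{monotonicity}, and by \emph{ranked population consistency} (RPC), respectively.

The Nash product rule satisfies AFS and the core, but it violates the other two axioms. \citet{ALLSV} therefore asked how well a monotonic rule that satisfies RPC can approximate the fairness axioms. Their main theorem states that the maximum payment rule (\MP) is monotonic, satisfies RPC, and has approximation ratios $2$ for AFS and $\Theta(\log n)$ for the core. They also showed that no other rule in their class of sequential payment rules is both monotonic and comparably fair. This leaves open whether better rules exist outside of that class, and whether consistency has to cost any fairness at all.

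\paragraph{Contributions}
We first show that both ratios can be improved. The \emph{double payment rule} (\DP) is a simple monotonic rule that satisfies RPC and $\frac32$-AFS. By refining it, we obtain the \emph{phased payment rule} (\PP). For every fixed $\varepsilon>0$, it satisfies monotonicity, RPC, $(\frac32+\varepsilon)$-AFS, and $O(\log\log\min\{n,m\})$-core, where $m$ is the number of candidates (Theorem~\ref{thm:main}). To get close to the core, a voter's payments should depend on how large the shares of his approved candidates have been so far. However, RPC suggests that payments should depend only on the \emph{ranking} of these shares. \PP{} reconciles the two by writing the scale of the shares into the ranking: it creates a tie whenever the scale is halved.

We then show that the new core ratio is best possible (Theorem~\ref{thm:lower}). \citet{ALLSV} formulate RPC as a condition on shares, and they note that their results also hold for a variant that preserves the common top part of the rankings. \MP{} and our rules satisfy both conditions. We prove that every rule that does so has a core ratio of $\Omega(\log\log n)$. For the condition on shares alone, we prove a bound of $\Omega(\log\log n/\log\log\log n)$. Neither bound assumes monotonicity, anonymity, neutrality, or a particular form of the rule. Table~\ref{tab} summarizes the results.

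Our rules give up two further properties of \MP: they are neither unanimous nor exactly decomposable (Remark~\ref{rem:cost}). Moreover, we do not determine the optimal ratio for AFS.

\begin{table}[t]
\centering
\begin{tabular}{@{}lcccc@{}}
\toprule
& Monotonic & Consistency & AFS & Core\\
\midrule
Nash product rule & no & fails RPC & $1$ & $1$\\
\MP & yes & RPC, PRP & $2$ & $\Theta(\log n)$\\
$\frac13$-multiplicative rule & no & RPC, PRP & $\frac32$ & $O(\log n)$\\
\midrule
\DP & yes & RPC, PRP & $\frac32$ & $O(\log n)$\\
\PP & yes & RPC, PRP & $\frac32+\varepsilon$ & $\Theta(\log\log n)$\\
Every rule with RPC and PRP & & & & $\Omega(\log\log n)$\\
Every rule with RPC & & & & $\Omega\big(\frac{\log\log n}{\log\log\log n}\big)$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios. The first three rows are taken from \citet{ALLSV}; the others are new. PRP (prefix preservation) is the ranking variant of RPC.}
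\label{tab}
\end{table}

\paragraph{Related Work}
The model goes back to \citet{BMS}. \citet{ABM} studied AFS and the core and showed that the Nash product rule satisfies both, and \citet{BBPS} showed that this rule is not monotonic. \MP{} appears as majoritarian portioning in the work of \citet{SG} and \citet{BGP}. More recently, \citet{ALV} analyzed its manipulability, and \citet{GY} related it to the method of equal shares. We are not aware of an earlier improvement of its fairness guarantees subject to RPC, or of a lower bound that covers all rules satisfying RPC.

Several of our ingredients come from earlier work. The payments in the ratio $2:1$ are those of the $\frac13$-additive rule of \citet{ALLSV}. They observed that this rule satisfies $\frac32$-AFS and that it is monotonic if singleton ballots are forbidden. Our arguments for monotonicity and RPC extend theirs for \MP. We bound the core ratio through proportional fairness \citep{EKPS}. Weights that are inversely proportional to a voter's utility, together with a logarithmic bound on their sum, are familiar from online allocation \citep[e.g.,][]{BGH}. The nested opportunities in our lower bound resemble the hard inputs for one-way trading \citep{EFKT}, and our doubling step is a counting analogue of the copy argument of \citet{ZY}.

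\section{Model and Axioms}

Let $[t]=\{1,\dots,t\}$, and let all logarithms be binary. There is a set $C$ of $m$ candidates with a fixed lexicographic order. A \emph{profile} $\A$ consists of a set $N\subseteq\mathbb N$ of $n$ voters and a non-empty ballot $A_i\subseteq C$ for each $i\in N$. We write $N_x$ for the set of voters who approve $x$, and $\A+\A'$ for the union of two voter-disjoint profiles. A \emph{rule} $f$ maps every profile to a \emph{distribution}, that is, to a function $p\colon C\to[0,1]$ with $\sum_x p(x)=1$. We call $p(x)$ the \emph{share} of $x$ and let $p(X)=\sum_{x\in X}p(x)$. The utility of voter $i$ is $u_i(p)=p(A_i)$. All axioms below are as in \citet{ALLSV}.

\subsection{Monotonicity}
\begin{definition}
A rule is \emph{monotonic} if the share of a candidate $x$ never decreases when one voter adds $x$ to his ballot.
\end{definition}

\subsection{Population Consistency}
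The \emph{ranking} $\succsim^p$ orders the candidates weakly by their shares in $p$. Its \emph{prefix} ${\succsim^p}|_x$ is its restriction to $\{y\colon p(y)\ge p(x)\}$.

\begin{definition}
Consider voter-disjoint profiles $\A,\A'$ with $p=f(\A)$, $p'=f(\A')$, and $p''=f(\A+\A')$, and a candidate $x$ with ${\succsim^p}|_x={\succsim^{p'}}|_x$. The rule $f$ satisfies
\begin{itemize}[nosep]
\item \emph{ranked population consistency (RPC)} if $p''(x)$ always lies weakly between $p(x)$ and $p'(x)$;
\item \emph{prefix preservation (PRP)} if always ${\succsim^{p''}}|_x={\succsim^p}|_x$.
\end{itemize}
\end{definition}
PRP is our name for the alternative definition of RPC given by \citet{ALLSV}.

\subsection{Fairness}
\begin{definition}
Let $\alpha\ge1$. A distribution $p$ satisfies
\begin{itemize}[nosep]
\item \emph{$\alpha$-AFS} if $\frac{\alpha}{|S|}\sum_{i\in S}u_i(p)\ge\frac{|S|}n$ for every non-empty $S\subseteq N$ with $\bigcap_{i\in S}A_i\ne\emptyset$;
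\item \emph{$\alpha$-core} if there are no group $S\subseteq N$ and distribution $q$ such that $\frac{|S|}n u_i(q)\ge\alpha u_i(p)$ for all $i\in S$, with at least one strict inequality.
\end{itemize}
A rule satisfies these axioms if all its outcomes do.
\end{definition}

We use the following known criterion \citep[see][]{EKPS}.

\begin{lemma}\label{lem:pf}
If all utilities are positive and $\frac1n\sum_{i\in N_x}1/u_i(p)\le\alpha$ for all $x\in C$, then $p$ satisfies $\alpha$-core.
\end{lemma}
\begin{proof}
A violation by $S$ and $q$ would give $\sum_{i\in S}u_i(q)/u_i(p)>\alpha n$. However, $\sum_{i\in N}u_i(q)/u_i(p)=\sum_x q(x)\sum_{i\in N_x}1/u_i(p)\le\alpha n$.
\end{proof}

\section{Phased Payment Rule}

Our rules work in rounds. Each candidate is \emph{served} in exactly one round and then receives its entire share. The guarantees for AFS rest on the following lemma.

\begin{lemma}\label{lem:afs}
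Suppose that $p$ is built in rounds and that each voter $i$ has a counter $h_i$. The counter starts at $0$, grows by at most one per round, and grows only if a candidate in $A_i$ is served. Let $0<\beta\le\frac12$. If every share assigned in a round is at least $\frac\beta n\sum_{i\in N_y}\max\{0,2-h_i\}$ for each candidate $y$ that is unserved at the start of this round, then $p$ satisfies $\frac1{2\beta}$-AFS.
\end{lemma}
\begin{proof}
Let all voters in $S$ approve $y$, let $s=|S|/n$, and let $y$ be served in round $r$. Let $z_t\in[0,2]$ be the average of $\min\{h_i,2\}$ over $S$ at the start of round $t$. Every share assigned in a round $t\le r$ is at least $\beta s(2-z_t)$. In a round $t<r$, at least a $z_{t+1}-z_t$ fraction of $S$ approves a served candidate, and in round $r$ all of $S$ does. Hence the average utility of $S$ is at least
\[
\beta s\Big(\sum_{t<r}(z_{t+1}-z_t)(2-z_t)+2-z_r\Big)\ge\beta s\Big(\int_0^{z_r}(2-z)\,dz+2-z_r\Big)=\beta s\Big(2+z_r-\frac{z_r^2}2\Big)\ge2\beta s.\qedhere
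\]
\end{proof}

\subsection{Paying Twice}

In the \emph{double payment rule} (\DP), $h_i$ is the number of served candidates in $A_i$, and the \emph{score} of $x$ is $\sum_{i\in N_x}\max\{0,2-h_i\}$. Each round serves the lexicographically first unserved candidate of maximum score. Its share is this score divided by $M(\A)=3n-|\{i\colon|A_i|=1\}|$. The shares sum to $1$, because a voter contributes $2$ in total if his ballot is a singleton and $3$ otherwise.

\begin{example}
Suppose that three voters report $\{a,b\}$, two report $\{a\}$, one reports $\{b,c\}$, and one reports $\{c\}$. Then $M(\A)=18$, and \DP{} serves $a$, $b$, and $c$ with scores $10$, $5$, and $3$. It returns $(\frac{10}{18},\frac5{18},\frac3{18})$.
\end{example}

\begin{proposition}\label{prop:dp}
\DP{} satisfies monotonicity, RPC, PRP, and $\frac32$-AFS.
\end{proposition}
\begin{proof}
Since $M(\A)\le3n$, Lemma~\ref{lem:afs} applies with $\beta=\frac13$. For the other claims, note that scores never increase during a run.

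Suppose that voter $i$ adds $x$ to his ballot. This affects only the score of $x$ until $x$ is served. So $x$ is served weakly earlier and with a weakly higher score. If $|A_i|\ge2$ before the change, the denominator stays the same. Otherwise it grows by $1$. But then $h_i\le1$ until $x$ is served, so the numerator grows by at least $1$. In both cases, the share of $x$ does not decrease.

Next, shares are non-increasing along a run. If $x$ is served before $y$ with the same share, then $y$ also had maximum score when $x$ was served, so $x$ precedes $y$ lexicographically. A prefix of the ranking thus determines the first rounds of the run. If $\A$ and $\A'$ have a common prefix, then, since scores are additive, the run on $\A+\A'$ begins with the same rounds. A candidate in the prefix that is served with scores $s$ and $s'$ receives $(s+s')/(M(\A)+M(\A'))$, which proves RPC. Equalities and strict inequalities between these scores carry over to their sums. Moreover, the maximum score drops strictly after the prefix in both runs, and hence in the joint run. This proves PRP.
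\end{proof}

Since $\alpha$-AFS implies $O(\alpha\log n)$-core \citep{ALLSV}, \DP{} retains the logarithmic core guarantee of \MP.

\subsection{Adding Phases}

Fix an integer $d\ge5$, and let $\delta=2^{-d}$ and $\beta=(1-8\delta)/3\ge\frac14$. The \emph{phased payment rule} $\PP_d$ maintains the set $W$ of unserved candidates, the remaining budget $R$, and a \emph{phase} $k$. Initially, $W=C$, $R=1$, and $k=d$. Each voter $i$ has a counter $h_i$ and a \emph{credit} $v_i$, both initially $0$. Once $h_i\ge1$, he also has an \emph{entry phase} $g_i$. He is \emph{active} if $h_i\ge1$ and $v_i<g_i^2\,2^{-g_i}$. His payment willingness is
\[
w_i=\beta\max\{0,2-h_i\}+e_i,\qquad\text{where}\quad
e_i=\begin{cases}\dfrac{\delta}{3\lceil\log g_i\rceil}\cdot\dfrac{2^{-k}}{v_i}&\text{if $i$ is active,}\\[1ex]0&\text{otherwise.}\end{cases}
\]
In round $t=1,2,\dots$, the rule computes the scores $\Pi(x)=\frac1n\sum_{i\in N_x}w_i$, their maximum $\Pi^*=\max_{x\in W}\Pi(x)$, and the \emph{offer}
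\[
o=\max\{\Pi^*,2^{-k}\}+\delta2^{-t}.
\]
It then applies the first of the following cases that fits and updates $W$ and $R$.
\begin{description}[nosep]
\item[Final round.] If $o\le R/|W|$, every candidate in $W$ receives $R/|W|$, and the rule stops.
\item[Payment round.] If $\Pi^*\ge2^{-k}$, the lexicographically first $x\in W$ with $\Pi(x)=\Pi^*$ receives $o$. Every $i\in N_x$ sets $g_i=k$ if $h_i=0$, increases $h_i$ by $1$, and increases $v_i$ by $2^{-k}$.
\item[Signal round.] Otherwise, the two lexicographically first candidates in $W$ receive $o$ each, and $k$ increases by $1$.
\end{description}
Thus, every candidate served in a round receives $\max\{o,R/|W|\}$. The term $\delta2^{-t}$ prevents accidental ties, so that signal rounds can be recognized in the ranking.

\begin{lemma}\label{lem:run}
$\PP_d$ is well defined and ends with a final round. Every share is at least $\delta/m$, and the assigned shares strictly decrease from round to round.
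\end{lemma}
\begin{proof}
We bound the total amount requested by the non-final rounds up to any point of the run. Consider the payment rounds in which voter $i$ approves the served candidate. Over these rounds, the first term of $w_i$ sums to at most $3\beta$. Whenever $i$ is active, we have $v_i\ge2^{-g_i}\ge2^{-k}$, and therefore $2^{-k}/v_i\le\log\frac{v_i+2^{-k}}{v_i}$. The payments made while he is active raise his credit from $2^{-g_i}$ to less than $(g_i^2+1)2^{-g_i}$. So these logarithms sum to at most $\log(g_i^2+1)\le3\log g_i$, and the terms $e_i$ sum to at most $\delta$.

Apart from the terms $\delta2^{-t}$, the payment rounds thus request at most $3\beta+\delta$, and the signal rounds at most $2\sum_{k\ge d}2^{-k}=4\delta$. The terms $\delta2^{-t}$ add at most $2\delta$. The total is at most $1-\delta$.

Consequently, a non-final round that requests $j\in\{1,2\}$ shares satisfies $jo\le R-\delta<|W|\,o$. So $j<|W|$, which means that the round can be executed and leaves a candidate unserved. The rule therefore reaches a final round, in which $R\ge\delta$.

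No $w_i$ ever increases. At the first payment of $i$, it falls from $2\beta$ to at most $\beta+\delta/3$, and afterwards both of its terms are non-increasing. Hence the offers strictly decrease. The ratio $R/|W|$ also decreases, because non-final rounds assign shares that exceed it. Thus $\max\{o,R/|W|\}$ strictly decreases, and its last value is at least $\delta/m$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $d\ge5$, $\PP_d$ can be computed in polynomial time and satisfies the following properties:
\begin{enumerate}[label=(\arabic*),nosep]
\item Monotonicity.
\item RPC and PRP.
\item $(\frac32+2^{4-d})$-AFS.
\item $\alpha$-core for $\alpha=2^{d+2}\lceil\log K\rceil$, where $K=d+\lceil\log\min\{n,m\}\rceil$.
\end{enumerate}
In particular, for fixed $d$, it satisfies $O(\log\log\min\{n,m\})$-core.
\end{theorem}
\begin{proof}
There are at most $m$ rounds, and all numbers are rationals of polynomial length. We turn to the four properties.

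\medskip\noindent\textbf{Monotonicity:}
Let $\A'$ arise from $\A$ when one voter adds $x$, and let $x$ be served in round $t$ for $\A'$. As long as the two runs agree and $x$ is unserved, all voters have the same states in both. So all scores agree, except that the score of $x$ is weakly lower for $\A$. A payment round for $\A'$ that serves some $y\ne x$ is then also a payment round for $\A$, with the same candidate and the same offer. Likewise, a signal round for $\A'$ is the same signal round for $\A$. By induction, the runs agree before round $t$.

In round $t$, both runs have the same $R$ and $W$, and their offers satisfy $o\le o'$. For $\A$, candidate $x$ is served in round $t$ or later. By Lemma~\ref{lem:run}, its share is at most $\max\{o,R/|W|\}$. This is at most $\max\{o',R/|W|\}$, its share for $\A'$.

\medskip\noindent\textbf{RPC and PRP:}
By Lemma~\ref{lem:run}, the indifference classes of the ranking are exactly the sets served in the individual rounds. The class that exhausts $C$ belongs to the final round. Any other class belongs to a payment round if it has one element and to a signal round if it has two. So if the outcomes for $\A$ and $\A'$ have a common prefix with $r$ classes, the first $r$ rounds of the two runs have the same types and serve the same sets.

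Let $\lambda\in(0,1)$ be the fraction of the voters of $\A+\A'$ who belong to $\A$. We mark quantities for $\A'$ by one prime and those for $\A+\A'$ by two. We show by induction that each of the first $r$ rounds for $\A+\A'$ has the same type and serves the same set as for $\A$ and $\A'$, and that it assigns the $\lambda$-weighted mean of their shares. Both axioms then follow, using Lemma~\ref{lem:run} for PRP.

The phase and the state of a voter depend only on his ballot and on the types and served sets of the earlier rounds. By the induction hypothesis, we thus have $\Pi''=\lambda\Pi+(1-\lambda)\Pi'$ and $R''=\lambda R+(1-\lambda)R'$. There are three cases.
\begin{itemize}[nosep]
\item In a payment round, the same candidate is the lexicographically first maximizer of $\Pi$ and $\Pi'$, and both maxima are at least $2^{-k}$. The same then holds for $\Pi''$, and $o''=\lambda o+(1-\lambda)o'>R''/|W|$.
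\item In a signal round, both maxima are below $2^{-k}$, and so is that of $\Pi''$. Hence $o''=o=o'>R''/|W|$.
\item In a final round, convexity of the maximum gives $o''\le\lambda o+(1-\lambda)o'\le R''/|W|$.
\end{itemize}
This completes the induction.

\medskip\noindent\textbf{AFS:}
Every share assigned in a round is at least $\Pi^*$. By Lemma~\ref{lem:afs}, the rule satisfies $\frac1{2\beta}$-AFS, and $\frac1{2\beta}=\frac3{2(1-8\delta)}\le\frac32+16\delta$.

\medskip\noindent\textbf{Core:}
Let $p$ be the outcome and write $u_i=u_i(p)$. The AFS guarantee for $\{i\}$ gives $u_i\ge\delta/n$, and Lemma~\ref{lem:run} gives $u_i\ge\delta/m$. Hence $u_i\ge2^{-K}$. A candidate served in phase $k$ receives at least $2^{-k}$, so we also have $u_i\ge v_i$ at all times.

Fix a candidate $x$. We verify the condition of Lemma~\ref{lem:pf}. If $x$ is served in phase $d$, then $u_i\ge\delta$ for all $i\in N_x$, and we are done. So suppose that $x$ is served in phase $k_x>d$, and let $k=\min\{k_x-1,K\}$. Then $u_i\ge2^{-k-1}$ for all $i\in N_x$. In the signal round that ends phase $k$, candidate $x$ is still in $W$, so $\Pi(x)<2^{-k}$. We split $N_x$ according to the states in this round.

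Let $N^1$ contain the voters in $N_x$ who are active or have $h_i=0$. If $h_i=0$, then $w_i\ge\frac12\ge2^{-k}/(4u_i)$. If $i$ is active, then $v_i\le u_i$ and $g_i\le K$. In both cases, $w_i\ge\frac{\delta}{3\lceil\log K\rceil}\cdot\frac{2^{-k}}{u_i}$. Since $\Pi(x)<2^{-k}$, we obtain
\[
\frac1n\sum_{i\in N^1}\frac1{u_i}\le\frac{3\lceil\log K\rceil}{\delta}.
\]

Every other voter in $N_x$ has $u_i\ge g_i^2\,2^{-g_i}$. Those with $g_i=d$ contribute at most $1/\delta$ to the sum in Lemma~\ref{lem:pf}. Those with $g_i=j>d$ had willingness $2\beta\ge\frac12$ in the signal round that ended phase $j-1$, when $\Pi(x)<2^{1-j}$. So there are at most $4n2^{-j}$ of them, and they contribute at most $4/j^2$. Since $\sum_{j>d}4/j^2\le1$ and $\lceil\log K\rceil\ge3$, the whole sum is at most $(3\lceil\log K\rceil+2)/\delta\le4\lceil\log K\rceil/\delta$.
\end{proof}

\begin{remark}\label{rem:cost}
\MP{} is \emph{decomposable}: each voter can be viewed as spending exactly $\frac1n$ on his approved candidates. It also gives the whole budget to a unique unanimously approved candidate. Our rules have neither property, and $\PP_d$ even funds unapproved candidates. They are, however, approximately decomposable. If each voter pays $2\beta/n$ to one of his earliest served approved candidates (with $\beta=\frac13$ for \DP), then no candidate collects more than its share. On the other hand, part (4) for $S=N$ shows that no distribution improves on $\PP_d$ for all voters by more than a factor of $O(\log\log n)$. For \MP, this factor can be $\Omega(\log n)$ \citep{ALLSV}.
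\end{remark}

\section{Lower Bounds for Population Consistent Rules}

We now show that the doubly logarithmic loss is caused by population consistency alone.

\begin{theorem}\label{thm:lower}
There is a constant $\kappa>0$ such that the following holds for all sufficiently large $\nu$, in each case for a suitable set of at most $\nu$ candidates.
\begin{enumerate}[label=(\arabic*),nosep]
\item Every rule that satisfies RPC and PRP fails $(\kappa\log\log\nu)$-core on some profile with at most $\nu$ voters.
\item Every rule that satisfies RPC fails $\big(\kappa\frac{\log\log\nu}{\log\log\log\nu}\big)$-core on some profile with at most $\nu$ voters.
\end{enumerate}
\end{theorem}

The proof arranges groups of voters in a tree. Every node offers a set of candidates to the groups below it. Higher nodes offer better deals, so a fair rule would like to fund only the root. However, their candidates are also more numerous and tend to be ranked lower. By merging copies of the election that name these candidates differently, we can make them worthless, while RPC freezes the shares above them. The rule must therefore insure itself by paying at every height of the tree.

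\subsection{Construction}

Let $\Gamma\ge2$ be a power of two and let $J\ge3$. Take the complete $\Gamma^2$-ary tree of height $J$. It has $L=\Gamma^{2J}\ge64$ leaves and $T<2L$ nodes, which we number $1,\dots,T$ in post-order. The subtree of node $t$ is then an interval $\{a_t+1,\dots,t\}$. Let $h_t$ be the height of $t$ and $\Lambda_t$ the set of leaves in its subtree, so that $|\Lambda_t|=\Gamma^{2h_t}$. Define
\[
Q=2^{4L^2},\qquad V=Q^{4T+1},\qquad m=(QV)^4,\qquad\tau_t=Q^{-4t-2},\qquad\sigma_t=Q^{-4t-3}\quad(0\le t\le T).
\]
Then $\log\log m=O(J\log\Gamma)$. The \emph{band} of node $t$ is $B_t=[\sigma_t,\sigma_{a_t})$. Nodes with disjoint subtrees have disjoint bands.

Let $1\le\alpha\le L$, and assume that $f$ is a rule on $m$ candidates that satisfies RPC, and that satisfies $\alpha$-core on all profiles with at most $QV$ voters. We put
\[
\gamma_t=\frac{|\Lambda_t|}{64\alpha L}\ge\frac1{64L^2}\ge2^{3-L}.
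\]

\paragraph{Districts}
A \emph{role} of node $t$ is a triple $u=(t,S,z)$ with $\emptyset\ne S\subseteq\Lambda_t$ and $z\in[Q^{4t}]$. We write $h(u)=h_t$. Let $X_{t,S}$ be the set of roles $(t,S,\cdot)$. Let $Z_t$ be the set of roles $(t',S',\cdot)$ such that $t'$ is a proper ancestor of $t$ and $S'\cap\Lambda_t\ne\emptyset$. A \emph{district} is a list of the following voters, whose ballots consist of roles.
\begin{itemize}[nosep]
\item For every leaf $k$ and every $y\in[V]$, one voter \emph{at $k$} approves the roles $(t,S,z)$ with $k\in S$ and $z\equiv y\pmod{\Gamma^{h_t}Q^{4k}}$.
\item For every role $u$ of node $t$, there are $Q^{4(T-t)}$ \emph{loyal} voters who approve only $u$.
\end{itemize}
The modulus divides both $V$ and $Q^{4t}$. So, for $k\in S$, each role in $X_{t,S}$ is approved by a $\Gamma^{-h_t}Q^{-4k}$ fraction of the voters at $k$, and each of these voters approves the same fraction of $X_{t,S}$. There are at most $T2^LQ^{4T}\le V$ loyal voters. Hence a district has at most $V$ roles and at most $2LV$ voters.

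\paragraph{Schemes}
A \emph{scheme} consists of $D\le\sqrt Q$ districts, a set $\Omega$ of \emph{variables}, and a surjection $\omega$ from pairs of a district and a role onto $\Omega$, such that distinct roles never have the same variable. An \emph{assignment} $\varphi\colon\Omega\to C$ gives role $u$ in district $r$ to the candidate $\varphi_r(u)=\varphi(\omega(r,u))$. We only use \emph{proper} assignments, for which every $\varphi_r$ is injective. Concatenating the districts then yields a list of $n\le2LVD\le QV/\alpha$ ballots.

Since $f$ need not be anonymous, we must say who casts these ballots. Let $\hat p(x)$ denote the \emph{rounded share}, i.e., the largest power of two that is at most $p(x)$ (or $0$ if $p(x)=0$). For each $n\le QV$, color every $n$-set of voters by the function that maps a list of $n$ ballots, cast in increasing order of the voters, to the resulting ranking and to the rounded shares of the candidates with share at least $\tau_T$. There are finitely many colors. By Ramsey's theorem, there is an infinite set of voters in which, for each $n\le QV$, all $n$-sets have the same color. We let every list be cast by the first voters of this set, and we write $p=p_\varphi$ for the outcome of an assignment $\varphi$.

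A \emph{head} of $p$ is a set $H\subseteq C$ with $p(x)\ge\tau_T$ and $p(x)>p(y)$ for all $x\in H$ and $y\notin H$. Its \emph{signature} consists of $H$, the ranking on $H$, and the rounded shares on $H$. Signatures do not depend on which voters of our infinite set cast the ballots, so the axioms apply to concatenations and give the following.
\begin{itemize}
\item[(F)] If the outcomes of two lists have a common head $H$ with the same signature, then every candidate in $H$ has the same rounded share in the outcome of their concatenation. Under PRP, $H$ is again a head with the same signature.
\end{itemize}

\paragraph{Consequences of the core}
For an assignment $\varphi$ and a node $t$, we measure the money spent inside and outside of the subtree of $t$ by
\[
I_t=\frac1D\sum_{r=1}^D\ \sum_{\substack{u\text{ a role of a node}\\\text{in the subtree of }t}}\Gamma^{h(u)-h_t}\,\hat p(\varphi_r(u)),\qquad
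O_t=\frac1D\sum_{r=1}^D\ \sum_{\substack{u\in Z_t\\p(\varphi_r(u))<\sigma_{a_t}}}\Gamma^{h_t-h(u)}\,p(\varphi_r(u)).
\]

\begin{lemma}\label{lem:core}
Every proper assignment satisfies the following.
\begin{enumerate}[label=(\alph*),nosep]
\item A candidate that has a role of node $t$ in some district has a share of at least $\tau_t$.
\item $\sum_tI_t\le2$.
\item If $S\subseteq\Lambda_t$, $|S|\ge|\Lambda_t|/2$, and all $\varphi_r$ agree on $X_{t,S}$, then $2I_t+O_t\ge\gamma_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Applying $\alpha$-core to the loyal voters of this role gives a share of at least $Q^{4(T-t)}/(\alpha n)\ge\tau_t$.

(b) Each role is counted for its own node and for the ancestors of that node, with weights $1,\Gamma^{-1},\Gamma^{-2},\dots$. Within a district, the shares of all roles sum to at most $1$.

(c) Let $G=2I_t+O_t$, and let $q$ be uniform on the candidates with roles in $X_{t,S}$. Consider the $DV|S|$ voters at the leaves in $S$. Such a voter $i$ at leaf $k$ has $u_i(q)=\Gamma^{-h_t}Q^{-4k}$.

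Call a candidate \emph{big} if its share is at least $\sigma_{a_t}$. There are at most $Q^{4a_t+3}$ big candidates. In each district, each of them is approved by at most a $Q^{-4k}\le Q^{-4a_t-4}$ fraction of the voters at $k\in S$. Hence at most a $1/Q\le1/4$ fraction of our voters approve a big candidate.

Let $\rho_i$ be the utility that $i$ derives from the other candidates, divided by $u_i(q)$. A role $u=(t',S',z)$ whose candidate in district $r$ is not big contributes $V|S\cap S'|\,\Gamma^{h_t-h(u)}p(\varphi_r(u))$ to $\sum_i\rho_i$. This is zero unless $t'$ is in the subtree of $t$ or $u\in Z_t$. Since $|S\cap S'|\le\Gamma^{2\min\{h_t,h(u)\}}$, it is at most $V|\Lambda_t|\,\Gamma^{-|h_t-h(u)|}p(\varphi_r(u))$. Using $p\le2\hat p$, we get $\sum_i\rho_i\le DV|\Lambda_t|G$. So the average of the $\rho_i$ is at most $2G$, and at most a quarter of them exceed $8G$.

Thus, at least half of our voters have $u_i(p)\le8G\,u_i(q)$. They form at least a $|\Lambda_t|/(8L)$ fraction of the electorate. By $\alpha$-core, $8\alpha G\ge|\Lambda_t|/(8L)$, which is the claim.
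\end{proof}

\paragraph{Doubling}
To \emph{double} a scheme along a set $Z$ of roles, take two copies of it and identify corresponding variables for all roles outside of $Z$. An assignment of the new scheme is a pair of assignments that agree on the identified variables. Its ballot list is the concatenation of their lists.

A family $\F$ of proper assignments has \emph{defect} (at most) $c\in\mathbb N$ if $|\F|\ge m^{|\Omega|-c}$. A candidate is \emph{reused} by $\varphi$ if it is the value of two or more variables. The next lemma shows that we can always find many pairs to which (F) applies, and that doing so forces only few candidates to be reused.

\begin{lemma}\label{lem:double}
Let $\F$ have defect $c$.
\begin{enumerate}[label=(\alph*),nosep]
\item Designate a head of size at most $\ell$ for each $\varphi\in\F$. Consider the pairs in $\F^2$ that are assignments of the scheme doubled along $Z$ and whose designated heads have the same signature. They form a family of defect $2c+2\ell$.
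\item At least half of the assignments in $\F$ reuse at most $2c+2$ candidates, and these candidates are the values of at most $4c+4$ variables.
\item If the scheme has just been doubled $L$ times along $Z$, then every assignment satisfies
\[
\frac1D\sum_{r=1}^D\ \sum_{u\in Z\colon\varphi_r(u)\text{ is not reused}}p(\varphi_r(u))\le2^{-L}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A signature can be written as a list of at most $\ell$ candidates, each with a rounded share and a bit that indicates a tie with its predecessor. So there are at most $(2m(1+\log\frac1{\tau_T})+1)^\ell\le m^{2\ell}$ signatures. If $b$ variables are identified, then the signature and the values of these variables divide $\F$ into at most $m^{b+2\ell}$ classes. By the Cauchy--Schwarz inequality, at least $|\F|^2/m^{b+2\ell}\ge m^{(2|\Omega|-b)-2c-2\ell}$ ordered pairs lie within a class. The new scheme has $2|\Omega|-b$ variables.

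(b) Draw the values of the variables uniformly at random, one by one. Since $|\Omega|\le DV\le m^{1/4}$, the probability that at least $2c+2$ draws repeat an earlier value is at most $(|\Omega|^2/m)^{2c+2}\le m^{-c-1}\le m^{-c}/2$. So at least half of $\F$ has fewer repetitions. Each repetition accounts for at most one reused candidate and at most two variables.

(c) Every variable of a role in $Z$ occurs in at most a $2^{-L}$ fraction of the districts. The candidates in the sum belong to a single variable each, and their shares sum to at most $1$.
\end{proof}

Both parts of the proof start from the scheme with one district. At least half of its assignments are proper, because it has at most $m^{1/4}$ variables.

\subsection{Rules with RPC and PRP}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Let $\Gamma=2$, let $J$ be the largest integer with $m\le\nu$, and let $\alpha=J/15360$. Then $J=\Theta(\log\log\nu)$, and $1\le\alpha\le L$ for large $\nu$. Assume for contradiction that $f$ is as above and also satisfies PRP.

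For a proper assignment of one district, let $H_t=\{x\colon p(x)\ge\tau_t\}$. For $t\ge1$, let $s_t$ be the smallest rounded share in $H_t$, and define
\[
P_t=\frac1D\sum_{r=1}^D\ \sum_{\substack{u\in Z_t,\ \varphi_r(u)\in H_t\\p(\varphi_r(u))<\sigma_{a_t}}}2^{h_t-h(u)}\,\hat p(\varphi_r(u)),\qquad E_t=I_t+P_t+s_t|H_t|,
\]
where $D=1$ for now. A role is counted in $P_t$ only if its share lies in $B_t$. This happens for at most one node $t$ of each height below $h(u)$, so $\sum_tP_t\le1$. Next, $|H_{t-1}|\le Q^{4t-2}$, while $|H_t|\ge Q^{4t}$ by Lemma~\ref{lem:core}(a). Hence $s_t|H_t|\le2p(H_t\setminus H_{t-1})$, and these terms sum to at most $2$. With Lemma~\ref{lem:core}(b), we get $\sum_tE_t\le5$. Since $\sum_t\gamma_t=\frac{J+1}{64\alpha}$, some node $t$ satisfies
\begin{equation}\label{eq:E}
E_t\le\frac{320\alpha}{J+1}\,\gamma_t<\frac{\gamma_t}{48}.
\end{equation}
There are at most $T/\tau_T\le m/2$ possible pairs $(t,|H_t|)$. We can therefore fix $t$ and $\ell$ such that the proper assignments with \eqref{eq:E} and $|H_t|=\ell$ form a family of defect $1$.

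We now apply Lemma~\ref{lem:double}(a) $L$ times along $Z_t$. Initially, the designated head is $H_t$. For a pair, it is the common head of its two halves, which is again a head by (F). We keep writing $H_t$ for the designated head, and we define $s_t$, $P_t$, and $E_t$ accordingly. This head always contains the candidates of all roles in the subtree of $t$, by Lemma~\ref{lem:core}(a) for the individual districts. Moreover, the condition $p(x)<\sigma_{a_t}$ depends only on $\hat p(x)$. So by (F), the value $E_t$ of a pair is the mean of the values of its halves, and $E_t<\gamma_t/48$ is preserved.

Each doubling at most doubles $c+2\ell$, so the final defect satisfies $c+2\ell\le3\ell2^L$. By Lemma~\ref{lem:double}(b), some assignment in the final family has at most $12\ell2^L$ variables with reused values. We bound its value $O_t$.
\begin{itemize}[nosep]
\item Candidates in $H_t$ contribute at most $2P_t$.
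\item Reused candidates outside of $H_t$ have shares below $2s_t$. Each variable of a role in $Z_t$ occurs in just one of the $2^L$ districts, so these candidates contribute at most $24\ell s_t$.
\item All other candidates contribute at most $2^{-L}$ by Lemma~\ref{lem:double}(c).
\end{itemize}
Hence $2I_t+O_t\le24E_t+2^{-L}<\gamma_t$. All districts agree on $X_{t,\Lambda_t}$, so this contradicts Lemma~\ref{lem:core}(c).
\end{proof}

\subsection{Rules with RPC Only}

Without PRP, the rule may react to a doubling by moving new candidates to the top. We choose $\Gamma$ large enough to make this reaction expensive, and we let its cost accumulate over many nodes.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
Let $\Gamma=J$ be the largest power of two with $m\le\nu$, and let $\alpha=J/2048$. Then $J=\Theta(\log\log\nu/\log\log\log\nu)$, and $1\le\alpha\le L$ for large $\nu$. Assume for contradiction that $f$ is as above.

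We maintain a scheme, a family $\F$, and a set of \emph{alive} leaves. Initially, there is one district, $\F$ contains all proper assignments, and all leaves are alive. In step $t=1,\dots,T$, let $S_t$ be the set of alive leaves in $\Lambda_t$, and proceed as follows.
\begin{itemize}[nosep]
\item If $|S_t|<|\Lambda_t|/2$, do nothing.
\item Otherwise, if at least half of $\F$ has $I_t\ge\gamma_t/4$, keep only these assignments and call $t$ \emph{paid}.
\item Otherwise, keep only the assignments with $I_t<\gamma_t/4$. Apply Lemma~\ref{lem:double}(a) $L$ times along $Z_t$, each time designating the head $\{x\colon p(x)\ge\tau_t\}$. Then keep only the assignments given by Lemma~\ref{lem:double}(b). Call $t$ \emph{cut}, and declare all leaves in $\Lambda_t$ \emph{dead}.
\end{itemize}
There are at most $TL\le2L^2$ doublings, so $D\le\sqrt Q$ throughout. There are at most $T(L+2)\le3L^2$ doublings and restrictions together. Each of those up to step $t$ raises the defect from $c$ to at most $2c+2/\tau_t$. During step $t$, we therefore have
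\begin{equation}\label{eq:defect}
c+2/\tau_t\le3\cdot2^{3L^2}/\tau_t.
\end{equation}
In particular, $\F$ never becomes empty.

By Lemma~\ref{lem:core}(a) and (F), in every doubling in step $t$ or later, the value $I_t$ of a pair is the mean of the values of its halves. Thus, the bound on $I_t$ that is imposed in step $t$ holds for all members of $\F$ from then on.

\medskip\noindent\textbf{Claim: If $t$ is cut, then in every outcome from the end of step $t$ on, the rounded shares that lie in $B_t$ sum to at least $\Gamma\gamma_t/8$.}

Consider an assignment at the end of step $t$. No doubling so far has been along a set that meets $X_{t,S_t}$. Indeed, these roles are not in $Z_t$. They are also not in $Z_{t'}$ for an earlier cut node $t'$, because $S_t\cap\Lambda_{t'}=\emptyset$. So all districts agree on $X_{t,S_t}$, and Lemma~\ref{lem:core}(c) gives $O_t>\gamma_t/2$.

Let $\mu$ be the sum of the shares that lie in $B_t$. By \eqref{eq:defect}, the reused candidates with shares below $\sigma_t$ have a total share of at most $6\cdot2^{3L^2}\sigma_t/\tau_t=6\cdot2^{-L^2}\le2^{-L}$. All coefficients in $O_t$ are at most $1/\Gamma$, so Lemma~\ref{lem:double}(c) yields $O_t\le(\mu+2^{1-L})/\Gamma$. Hence $\mu\ge\Gamma\gamma_t/2-2^{1-L}\ge\Gamma\gamma_t/4$. Rounding loses at most a factor of two. It also keeps shares within $B_t$, whose endpoints are powers of two. Finally, $\sigma_t>\tau_{t+1}$, so these candidates belong to all heads designated in later steps, and (F) preserves their rounded shares. This proves the claim.

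\medskip
Now take any assignment in the final family. The cut nodes without a cut proper ancestor have disjoint bands, and their leaves are exactly the dead ones. By the claim, their values $\gamma_t$ sum to at most $8/\Gamma$. So the fraction of dead leaves is at most $512\alpha/\Gamma=1/4$.

At least half of the leaves of an unpaid node are dead. At each of the $J+1$ heights, the unpaid nodes thus cover at most $L/2$ leaves, and the paid nodes cover at least $L/2$. Therefore,
\[
\sum_tI_t\ge\sum_{t\text{ paid}}\frac{\gamma_t}4\ge\frac{J+1}{512\alpha}>4,
\]
which contradicts Lemma~\ref{lem:core}(b).
\end{proof}

\section{Conclusion}

Monotonicity and ranked population consistency permit considerably better fairness guarantees than those of \MP. The phased payment rule lowers the AFS ratio from $2$ to $\frac32+\varepsilon$ and the core ratio from $\Theta(\log n)$ to $\Theta(\log\log n)$. The latter is optimal among all rules that satisfy RPC for both shares and rankings, in terms of the number of voters as well as the number of candidates.

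Three questions remain. First, for RPC on shares alone, our bounds differ by a factor of $\log\log\log n$. Second, we do not know whether a rule with RPC can have an AFS ratio below $\frac32$. Third, it is open whether \MP{} can be improved upon by a monotonic and consistent rule that is exactly decomposable.

\end{document}
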